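# The Sensing Capacity of Noise-Stable Sensor Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves a converse for large-scale detection that applies to every non-adaptive sensor network and every detector. The sensing capacity cannot exceed Shannon's source-channel limit, and we determine exactly when sensors that respond stably to the environment can approach that limit. For i.i.d. targets, discrete memoryless noise and Hamming distortion, there are only two possibilities. Either a network with one sensor attains the limit, which happens at finitely many distortions at most, or every network within $\epsilon$ of the limit changes a constant fraction of its ideal outputs when an $O(\epsilon)$ fraction of the targets is redrawn. In the second case, threshold sensors, quantized weighted sums and pooled tests fall short of the limit by a constant, whatever their range, weights and placement. The best sensors of range $c$ fall short by $\Omega(1/c)$ and by $O(\log c/c)$.

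## I. Introduction

In large-scale detection, a network of noisy sensors must identify one of exponentially many states of an environment to within a given distortion. Rachlin, Negi and Khosla [1] defined the sensing capacity as the largest number of target positions that can be handled per measurement. They proved lower bounds on it and left the converse open. Their central observation was that a sensor network is a constrained encoder, which gives similar codewords to similar states. We ask whether this constraint must reduce capacity, and by how much.

Several applications suggest that a careful design might escape it. A seismic or chemical sensor reports a quantized weighted sum of many targets, and the designer may choose both the weights and the range. In pooled disease testing, the designer may choose every pool. A programmable camera has a limited field of view, but it may compute any function of what it sees. Moreover, since some distortion is allowed, none of these networks needs to distinguish nearby states.

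All of these sensors are *noise stable*: redrawing a small random fraction of the targets rarely changes their ideal outputs. We show that, outside a few exceptional cases that we identify exactly, this property alone forces a loss of capacity.

## II. Sensor Networks and Source-Channel Codes

A sensor network is a joint source-channel code. Let $C_W$ be the capacity of the sensor noise channel, and let $R_V(D)$ be the rate-distortion function of the targets. No network can sense more than

$$C^*(D)=C_W/R_V(D)$$

positions per measurement. We call this the Shannon limit.

There are two classical ways to reach it. The first uses a long vector quantizer followed by a long channel code. The resulting encoder is chaotic, since a small change of state can replace the whole codeword. The second uses no coding, and works when the source and channel happen to be matched [2]. For example, a sensor that reads one uniform bit and errs with probability exactly $D$ is optimal.

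Between these extremes lies a large family of smooth, nonlinear, long-range encoders. We prove that this family offers no third way.

## III. Main Results and Related Work

Section IV proves the dichotomy described in the abstract (Theorem 1). Section V gives a construction showing that its dependence on $\epsilon$ is optimal up to a logarithm (Theorem 2). At every distortion where a single sensor cannot attain the limit, the consequences are as follows.

| Sensors | Gap between $C^*(D)$ and the sensing capacity |
|---|---|
| Weighted thresholds or pooled tests, any range | $\Omega(1)$ |
| Weighted sums with $m$ quantization thresholds, any range | $\Omega(1/m^2)$ |
| Monotone functions of $c$ binary targets | $\Omega(1/\sqrt c)$ |
| Best functions of $c$ targets | $\Omega(1/c)$ and $O(\log c/c)$ |

Aeron, Zhao and Saligrama [3] bound the sensing capacity of linear observation models through mutual information. Coja-Oghlan et al. [4] compute the mutual information of sparse random ensembles under a convexity condition. Our converse holds for each individual network, with no assumption on its graph or degrees.

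Another line of work restricts the encoder. Ancheta showed that linear encoders over $\mathbb F_2$ miss the rate-distortion function, and Wu [5] recently settled Massey's question about their exact performance. Smooth and stable lossless compression is studied in [6], [7], update-efficient codes in [8], and nonlinear sparse-graph codes in [9]. The closest work is that of Mazumdar and Pal [10], which gives a converse for approximate recovery from noiseless queries of bounded size. Our converse allows arbitrary discrete noise and unbounded range, and for bounded range it has the correct exponent.

The tension between efficiency and robustness appears in Ziv's work on analog modulation [11]. Chatterjee's principle that extremal Gaussian fields are chaotic [12] is a conceptual relative of Theorem 1.

Our proof uses three known ideas. The posterior of a good source code resembles the backward test channel [13]. Random erasures turn block statements into statements about single symbols, as in the area theorem [14]. Very stable Boolean functions are close to functions of few variables [15], [16]. We apply the last result to the *detector*, viewed as a function of the sensor noise.

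## IV. Sensing Capacity of Noise-Stable Sensors

Logarithms are natural unless a base is shown. We write $[k]=\{1,\dots,k\}$, $d_H$ for Hamming distance, $\mathsf I$ for mutual information and $\mathrm{KL}$ for relative entropy.

### A. Sensor Network Model

The target vector $V\in\mathcal V^k$ has i.i.d. entries with law $P$, where $q=|\mathcal V|\ge2$ is finite and $P$ has full support. A network is a list $\Psi=(\Psi_1,\dots,\Psi_n)$ of arbitrary functions $\Psi_\ell:\mathcal V^k\to\mathcal X$. The ideal outputs $\Psi_\ell(V)$ pass independently through a channel $W(y|x)$ with finite alphabets $\mathcal X,\mathcal Y$ and capacity $C_W>0$. The result is $Y\in\mathcal Y^n$. A detector is a map $g:\mathcal Y^n\to\mathcal V^k$, and its mean distortion is $\bar D=\mathrm E\,d_H(V,g(Y))/k$.

A sensor has range $c$ if it depends on at most $c$ positions. In the arbitrary connections model of [1], all sensors apply one function $\psi$ to their own lists of $c$ positions, with repetitions allowed. That model and the contiguous models of [1] are special cases of ours.

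We fix $0<D<1-\max_aP(a)$, so that $R_V(D)>0$. Throughout, $K$ denotes a positive constant that depends only on $(P,W,D)$ and may change from line to line.

### B. Sensing Capacity Definitions

Let $\mathcal F$ be a class of sensors. Its *sensing capacity* $C_{\mathcal F}(D)$ is the supremum of rates $R$ for which there are networks of $n$ sensors from $\mathcal F$ on $k=\lceil nR\rceil$ positions, and detectors, with $\Pr(d_H(V,g(Y))\ge kD)\to0$ as $n\to\infty$.

A network is *$\epsilon$-optimal* if, for some detector,

$$\frac nk\,C_W\le R_V(D)+\epsilon\qquad\text{and}\qquad \bar D\le D+\epsilon .$$

Let $T\subseteq[k]$ contain each position independently with probability $1-\delta$. Let $V^\delta$ agree with $V$ on $T$ and be drawn afresh elsewhere. The *noise sensitivity* of the network is

$$\mathrm{NS}_\delta=\frac1n\sum_{\ell=1}^n\Pr\big(\Psi_\ell(V)\ne\Psi_\ell(V^\delta)\big).$$

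It is nondecreasing in $\delta$, by the orthogonal decomposition of the indicators $1[\Psi_\ell=x]$ [17, Ch. 8].

We call $D$ *matched* if some network with one sensor and $j\ge1$ positions has $jR_V(D)=C_W$ and a detector with $\bar D\le D$.

### C. Posteriors of Nearly Optimal Networks

Let $\Gamma(u|a)$ be a test channel attaining $R_V(D)$, and let $r$ be its output law. Its distortion is exactly $D$. The standard optimality conditions [18, Sec. 9.4] give $\beta\in(0,\infty)$ and a positive function $\alpha$ such that

$$\Gamma(u|a)=r(u)\alpha(a)e^{-\beta1[a\ne u]},\qquad z_u:=\sum_aP(a)\alpha(a)e^{-\beta1[a\ne u]}\le1,$$

with $z_u=1$ whenever $r(u)>0$. In particular, $R_V(D)=\sum_aP(a)\ln\alpha(a)-\beta D$. For $u\in\mathcal V$, define

$$\lambda_u(a)=\alpha(a)e^{-\beta1[a\ne u]}/z_u,\qquad \pi_u(a)=P(a)\lambda_u(a).$$

The distributions $\pi_u$ are strictly positive. They are linearly independent, because the matrix $(e^{-\beta1[a\ne u]})$ is invertible. We have $P=\sum_ur(u)\pi_u$, and $r$ has at least two atoms since $R_V(D)>0$. Hence no $\pi_u$ equals $P$.

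The *excess* of a network and detector is

$$\xi=\frac nkC_W-R_V(D)+\beta(\bar D-D).$$

Since $z_u\le1$,

$$\sum_{i=1}^k\mathrm E\ln\lambda_{g_i(Y)}(V_i)\ \ge\ nC_W-k\xi. \tag{1}$$

Let $I$ be uniform on $[k]$, with $I$, $T$ and $(V,Y)$ independent. Put

$$\Omega=(I,\ T\setminus\{I\},\ V_{T\setminus\{I\}}).$$

Thus $\Omega$ reveals most of the targets other than $V_I$, and it is independent of $V_I$.

**Lemma 1 (Product posterior).** *For every network and detector, even with randomized sensors,*

$$\mathrm E\,\mathrm{KL}\Big(P_{V|Y}\,\Big\|\,\bigotimes_i\pi_{g_i(Y)}\Big)\le k\xi,\qquad \mathrm E\,\mathrm{KL}\big(P_{V_I|Y,\Omega}\,\big\|\,\pi_{g_I(Y)}\big)\le\frac\xi\delta. \tag{2}$$

*In particular $\xi\ge0$. If $\xi=0$, then $g(Y)$ has law $r^{\otimes k}$ and $\bar D=D$.*

*Proof.* The first divergence equals $\mathsf I(V;Y)$ minus the left side of (1), and $\mathsf I(V;Y)\le nC_W$.

For the second bound, give the positions independent uniform times in $[0,1]$, and apply the chain rule in order of time. The first divergence becomes $k\int_0^1\varphi(t)\,dt$, where $\varphi(t)$ is the second divergence with $1-\delta$ replaced by $t$. By convexity of relative entropy, $\varphi$ is nondecreasing. It is also nonnegative, so $\delta\varphi(1-\delta)\le\xi$.

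If $\xi=0$, then $P^{\otimes k}=\mathrm E\bigotimes_i\pi_{g_i(Y)}$. Linear independence forces $g(Y)\sim r^{\otimes k}$. Each pair $(V_i,g_i(Y))$ then has the joint law of the test channel. ∎

Lemma 1 shows that matching is rare. A matched sensor has $\xi=0$, so its detector takes at least $2^j$ values and $j\le\log_2|\mathcal Y|$. Since $R_V$ is strictly decreasing, at most $\log_2|\mathcal Y|$ distortions are matched. For uniform binary targets and a binary symmetric channel with crossover probability $p<1/2$, the only candidate is $D=p$. For a noiseless channel there are none, since a nonconstant noiseless output cannot have a posterior of full support.

A *run* is any pair of random vectors with the law of $(V,Y)$. The next lemma says that a good detector gives similar answers on similar runs. Otherwise the two answers could be combined to beat the Shannon limit.

**Lemma 2 (Continuity of the detector).** *Let $(V,Y)$ and $(V',Y')$ be coupled runs with $\mathrm E\,d_H(V,V')\le\tau k$ and $\mathrm E\,d_H(Y,Y')\le\tau n$, where $0<\tau\le1/2$. Then*

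$$\mathrm E\,d_H(g(Y),g(Y'))\le K\big(k\xi+(k+n)\,\tau\ln(1/\tau)\big).$$

*Proof.* By Fano's inequality in each coordinate and concavity,

$$\mathsf I(V;Y,Y')\le nC_W+H(Y'|Y)\le nC_W+Kn\tau\ln(1/\tau).$$

Put $B(u,u')=\sum_a\sqrt{\pi_u(a)\pi_{u'}(a)}$, so that $-\ln B(u,u')\ge1[u\ne u']/K$. Write $U=g(Y)$ and $U'=g(Y')$. Let $G$ be the product over $i$ of the distributions $\sqrt{\pi_{U_i}\pi_{U_i'}}/B(U_i,U_i')$. By nonnegativity of relative entropy,

$$\mathsf I(V;Y,Y')\ge\mathrm E\ln\frac{G(V)}{P^{\otimes k}(V)}=\sum_i\mathrm E\Big[\tfrac12\ln\lambda_{U_i}(V_i)+\tfrac12\ln\lambda_{U'_i}(V_i)-\ln B(U_i,U_i')\Big].$$

Replacing $V_i$ by $V_i'$ in the middle terms changes the sum by at most $K\tau k$. Applying (1) to both runs, the sum is therefore at least

$$nC_W-k\xi-K\tau k+\mathrm E\,d_H(U,U')/K.$$

Comparing the two bounds proves the lemma. ∎

We also need to know when independent observations of one target can reproduce the posteriors $\pi_u$.

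**Lemma 3 (Only one observation matters).** *There is $\theta_0=\theta_0(P,W,D)>0$ with the following property. Let $J$ be any finite set, let $x^a\in\mathcal X^J$ for $a\in\mathcal V$, and let $h:\mathcal Y^J\to\mathcal V$. Put*

$$\mu^a=\bigotimes_{\ell\in J}W(\cdot|x^a_\ell),\qquad\bar\mu=\sum_aP(a)\mu^a,\qquad\theta=\sum_{a,y}\big|\mu^a(y)-\lambda_{h(y)}(a)\bar\mu(y)\big|.$$

*If $\theta<\theta_0$, then for some $\ell\in J$ the rows $W(\cdot|x_\ell^a)$, $a\in\mathcal V$, have a common support, and some nonconstant function $\phi$ on that support satisfies $\bar\mu(h(y)\ne\phi(y_\ell))\le K\theta$.*

*Proof.* Let $J_0$ be the set of coordinates at which the rows $W(\cdot|x^a_\ell)$ are not all equal. For any $a,a'$,

$$\sum_y\sqrt{\mu^a(y)\mu^{a'}(y)}\ \ge\ \sum_y\min(\mu^a(y),\mu^{a'}(y))\ \ge\ \lambda_{\min}-\theta,$$

where $\lambda_{\min}>0$ is the least value of any $\lambda_u$. The left side is a product over coordinates, and each pair of distinct rows contributes a factor bounded away from 1. Hence $|J_0|\le K$ when $\theta\le\lambda_{\min}/2$.

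On the support of $\bar\mu$, let $\Lambda(y)=(\mu^a(y)/\bar\mu(y))_a$. This vector depends only on $y_{J_0}$, and $\theta=\mathrm E_{\bar\mu}\|\Lambda(y)-\lambda_{h(y)}\|_1$. Up to relabeling coordinates, only finitely many families $(x^a_{J_0})_a$ are possible. So there is a constant $c_0>0$ such that every atom of the marginal $\bar\mu_{J_0}$ has mass at least $c_0$, and every distance $\|\Lambda(y)-\lambda_u\|_1$ is either zero or at least $c_0$. It follows that

$$\bar\mu\big(\Lambda(y)\ne\lambda_{h(y)}\big)\le\theta/c_0.$$

If $\theta<c_0^2$, this exceptional event cannot contain a whole atom of $\bar\mu_{J_0}$. Therefore $\Lambda(y)=\lambda_{h_0(y)}$ throughout the support, for a function $h_0$ of $y_{J_0}$ with $\bar\mu(h\ne h_0)\le\theta/c_0$.

Since the $\lambda_u$ are positive, the $\mu^a$ have a common support, which is a product set. On it,

$$\ln\frac{\mu^a(y)}{\mu^{a'}(y)}=\ln\frac{\alpha(a)}{\alpha(a')}+\beta\big(1[h_0(y)=a]-1[h_0(y)=a']\big).$$

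The left side is a sum of functions of single coordinates. Summing over $a'$ shows that the same is true of $1[h_0(y)=a]$. Thus the standard basis vector $\mathbf e_{h_0(y)}$ has the form $\text{const}+\sum_\ell f_\ell(y_\ell)$.

If two of the $f_\ell$ were nonconstant, varying those two coordinates would give

$$\mathbf e_{u_{00}}+\mathbf e_{u_{11}}=\mathbf e_{u_{01}}+\mathbf e_{u_{10}},\qquad u_{00}\notin\{u_{01},u_{10}\},$$

which is impossible. If all were constant, then $h_0\equiv u$ and $\mu^a=\lambda_u(a)\bar\mu$ for some $u$. This gives $\pi_u=P$, which is also impossible. So $h_0$ is a nonconstant function of one coordinate. ∎

Finally, we use the following form of Bourgain's theorem ([15]; see also [16, Thm. 4.3]).

**Bourgain's junta theorem.** *For every $\gamma>0$ and every sufficiently small $\tau>0$, there is $L(\gamma,\tau)$ such that the following holds for all $N$. Suppose $f:\{0,1\}^N\to\{0,1\}$ changes value with probability less than $\tau^{2/3}$ when each bit of a uniform input is flipped independently with probability $\tau$. Then $f$ agrees, outside a $\gamma$ fraction of inputs, with a function of at most $L(\gamma,\tau)$ bits.*

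The statement extends to measurable functions of countably many bits, by approximating them with functions of finitely many bits.

### D. Sensing Capacity Upper Bound

**Theorem 1 (Noise Sensitivity Theorem).** *Exactly one of the following holds.*

*(a) The distortion $D$ is matched.*

*(b) There is $\kappa=\kappa(P,W,D)>0$ such that, for every $\delta\in(0,1]$, every $\kappa\delta$-optimal network has $\mathrm{NS}_\delta\ge\kappa$.*

The constant $\kappa$ does not depend on the size of the network, the sensing functions or their ranges. The theorem says that the similarity of nearby codewords has a cost at distortion $D$ even when it holds only at a scale $\delta$ far smaller than $D$.

The proof extracts a matched sensor from a stable, nearly optimal network. We first show that the detector reads each target from boundedly many sensors, and then from just one. We then show that the choice of this sensor is nearly independent of the values of the targets read from it.

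*Proof.* A matched sensor is a $0$-optimal network with $\mathrm{NS}_\delta\le j\delta$, so (a) excludes (b).

Suppose that (b) fails. For each integer $m$ there are then $\delta_m$ and a $(\delta_m/m)$-optimal network with $\mathrm{NS}_{\delta_m}<1/m$. Take $\delta=\delta_m/\sqrt m$ and suppress the index. Using Lemma 1 and the monotonicity of noise sensitivity, we obtain a sequence with

$$\delta\to0,\quad \frac\xi\delta\to0,\quad \eta:=\mathrm{NS}_\delta\to0,\quad \frac nk\to\frac{R_V(D)}{C_W},\quad\limsup\bar D\le D. \tag{3}$$

All limits below are along this sequence. We prove (a).

*Step 0: Two basic estimates.* Write $Y_\ell=F(\Psi_\ell(V),Z_\ell)$. Here the $Z_\ell$ are independent and uniform on $[0,1]$, and each $F(x,\cdot)$ is a step function with fewer than $|\mathcal Y|$ jumps. Let $Y^\delta$ be the output for $V^\delta$ with the same noise $Z$. Then $\mathrm E\,d_H(Y,Y^\delta)\le\eta n$, so Lemma 2 gives

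$$\mathrm E\,d_H(g(Y),g(Y^\delta))=o(k). \tag{4}$$

Let $\tilde V$ be $V^\delta$ with coordinate $I$ reset to $V_I$, and let $\tilde Y$ be its output with noise $Z$. Then $(\tilde V,\tilde Y)=(V^\delta,Y^\delta)$ with probability at least $1-\delta$. Given $(\Omega,V_I)$, the vectors $V$ and $\tilde V$ are independent and identically distributed.

Let $Q^a$ be the law of $Y$ given $\Omega$ and $V_I=a$. Then $\bar Q=\sum_aP(a)Q^a$ is the law of $Y$ given $\Omega$. By (2), Pinsker's inequality and Bayes' rule,

$$\mathrm E\sum_{a,y}\big|Q^a(y)-\lambda_{g_I(y)}(a)\bar Q(y)\big|\to0. \tag{5}$$

Since $\lambda_{\min}>0$, every random set $\mathcal E\subseteq\mathcal Y^n$ and every letter $a$, possibly random, satisfy

$$\mathrm E\,\bar Q(\mathcal E)\le K\,\mathrm E\,Q^a(\mathcal E)+o(1). \tag{6}$$

Fix $\gamma>0$ until the end of Step 3. Call a quantity *small* if it is at most $K\gamma+o(1)$. Recall that $K$ does not depend on $\gamma$.

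*Step 1: Each decision uses few sensors.* Keep $V$ fixed, and flip each binary digit of each $Z_\ell$ independently with probability $\tau$. If the first flipped digit of $Z_\ell$ is the $s$-th, the old and new values lie in one dyadic interval of length $2^{1-s}$. The output can change only if that interval contains a jump. So $Y_\ell$ changes with probability at most $\sum_{s\ge1}\tau|\mathcal Y|2^{1-s}=2|\mathcal Y|\tau$.

By Lemma 2, $g_I(Y)$ changes with probability at most $K\tau\ln(1/\tau)+o(1)$. Choose $\tau$ sufficiently small in terms of $\gamma$. By Markov's inequality, the conditional probability of a change given $(I,V)$ is below $\tau^{2/3}$, except on an event of small probability.

For each nonexceptional pair $(i,v)$, apply Bourgain's theorem to the $q$ indicators $1[g_i(Y)=u]$, as functions of the digits of $Z$. This gives a set $J(i,v)$ of at most $L=L(\gamma)$ sensors whose noise variables predict $g_i(Y)$ with error at most $K\gamma$. Given $V=v$, these variables affect $Y$ only through $Y_{J(i,v)}$. So we may take the predictor $h_{i,v}(Y)$ to depend only on $Y_{J(i,v)}$. For exceptional pairs, take $J(i,v)=\emptyset$ and any constant predictor.

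We next remove unstable sensors from these sets. Let

$$B(v)=\{\ell:\Pr(\Psi_\ell(V^\delta)\ne\Psi_\ell(v)\mid V=v)>\sqrt\eta\,\}.$$

Then $\mathrm E|B(V)|\le\sqrt\eta\,n$. By Lemma 2, redrawing the noise on $B(V)$ changes $g_I(Y)$ with probability $o(1)$. The predictor therefore keeps a small error if we feed it the redrawn outputs on $B(V)$. Fix those outputs at their best values for each $(i,v)$. We may thus assume that $J(i,v)\cap B(v)=\emptyset$.

It follows that

$$\Pr\big(\Psi(\tilde V)\text{ and }\Psi(V)\text{ differ on }J(I,V)\big)\le\delta+L\sqrt\eta\to0. \tag{7}$$

Together with (4), this shows that

$$\Pr\big(g_I(\tilde Y)\ne h_{I,V}(\tilde Y)\big)\text{ is small.} \tag{8}$$

*Step 2: One predictor works for all values of the target.* Given $\Omega$, draw for each $a$ a vector $V^a$ from the law of $V$ given $\Omega$ and $V_I=a$. Make these draws conditionally independent of each other and of all earlier variables. Put

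$$J^a=J(I,V^a),\qquad h^a=h_{I,V^a},\qquad x^a=\Psi(V^a),\qquad J=\bigcap_aJ^a.$$

Conditioned on $V_I=a$, the tuple $(\Omega,V^a,V,Y)$ has the same law as $(\Omega,V,\tilde V,\tilde Y)$. Hence (7) gives

$$\Pr\big(\Psi(V)\text{ and }x^a\text{ differ on }J^a\mid V_I=a\big)\to0, \tag{9}$$

and (8) shows that $\mathrm E\,Q^a(g_I\ne h^a)$ is small. By (6), the unconditional probability $\Pr(g_I(Y)\ne h^a(Y))$ is small for every $a$.

For each $a$ in turn, redraw the noise outside $J^a$. This preserves the joint law of $Y$ with $\Omega$ and the target vectors, and it leaves $h^a(Y)$ unchanged. So it changes $g_I(Y)$ with small probability. After $q$ steps we have an output $Y^*$ that agrees with $Y$ on $J$ and has fresh noise $Z^*$ outside $J$. Moreover, $\Pr(g_I(Y)\ne g_I(Y^*))$ is small.

Fix a letter $a_0$. Define a function $h$ of $y_J$ by evaluating $h^{a_0}$ with inputs $y_\ell$ for $\ell\in J$ and $F(x^{a_0}_\ell,Z^*_\ell)$ for $\ell\in J^{a_0}\setminus J$. Given $\Omega$, this random function is independent of $(V,Y)$.

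Conditioned on $V_I=a_0$, (9) gives $h(Y_J)=h^{a_0}(Y^*)$ with probability tending to one. Hence $\mathrm E\,Q^{a_0}(g_I\ne h)$ is small. By (6), so is $\mathrm E\,\bar Q(g_I\ne h)$.

*Step 3: Each decision uses one sensor.* Form $\mu^a$ and $\theta$ as in Lemma 3 from $J$, the vectors $x^a_J$ and $h$. By (9), the marginal of $Q^a$ on $J$ is within expected $\ell_1$ distance $o(1)$ of $\mu^a$. Replacing $g_I$ by $h$ in (5) and taking marginals on $J$, we find that $\mathrm E\,\theta$ is small.

Outside an event of small probability, Lemma 3 therefore gives a pair $(\ell,\phi)$ such that $\phi$ is a nonconstant function on the support of $W(\cdot|\Psi_\ell(V))$ and $g_I(Y)=\phi(Y_\ell)$. Given $\Omega$, this pair is independent of $(V,Y)$.

To remove the dependence on $\gamma$, we make the pair canonical. Let $w$ be the least positive entry of $W$. Call $(\ell,\phi)$ a *label of $i$ at $v$* if $\phi$ is a nonconstant function whose domain is the support of $W(\cdot|\Psi_\ell(v))$, and

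$$\Pr(g_i(Y)\ne\phi(Y_\ell)\mid V=v)\le w/3.$$

Two different such pairs make different predictions with probability at least $w$. For the same sensor this is immediate. For different sensors it holds because the predictions are independent and nonconstant. Thus a label is unique if it exists. Let $e_i(v)$ be its error probability, and set $e_i(v)=1$ if there is no label.

By Markov's inequality, the pair from Lemma 3 is the label of $I$ at $V$ except with small probability, and $\mathrm E\,e_I(V)$ is small. Let $(V',Y')$ be a conditionally independent copy of $(V,Y)$ given $\Omega$. The same pair is also the label of $I$ at $V'$, except with small probability. Labels do not depend on $\gamma$, so letting $\gamma\to0$ gives

$$\mathrm E\,e_I(V)\to0,\qquad\Pr(I\text{ has the same label at }V\text{ and }V')\to1. \tag{10}$$

*Step 4: The positions read from a sensor do not depend on their values.* We may now work on the event that $I$ has a label at $V$. Let $\ell$ be the sensor in that label. Let $A$ be the set of positions whose labels at $V$ use this sensor, and write these labels as $(\ell,\phi_i)$.

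First, $|A|$ is tight. For any $M$, at most $k/M$ sensors occur in more than $M$ labels. Redraw their noise. Every decision whose label uses one of them changes with probability at least $w-2w/3$. Lemma 2 then gives, for large $M$,

$$\limsup\Pr(|A|>M)\le K(\ln M)/M. \tag{11}$$

Let $\mathcal B$ be the set of labeled positions $i$ for which $g_i(Y^\delta)$ differs from the prediction that the label makes from $Y$. By (4) and (10), $\mathrm E|\mathcal B|=o(k)$. Since $I$ is independent of $(V,Y,Y^\delta)$,

$$\Pr\big(A\cap\mathcal B\ne\emptyset\ \text{ or }\ Y^\delta_\ell\ne Y_\ell\big)\le\Pr(|A|>M)+\frac Mk\big(\mathrm E|\mathcal B|+\eta n\big).$$

By (11), the left side tends to zero. Define

$$\mathcal E=\{y:\ \text{for some }i\in A,\ \phi_i(y_\ell)\text{ is undefined or differs from }g_i(y)\}.$$

This set is determined by $(I,V)$, and we have shown that $\Pr(\tilde Y\in\mathcal E)\to0$. Given $(\Omega,V)$, the output $\tilde Y$ has law $Q^{V_I}$ and $Y'$ has law $\bar Q$. So (6) gives $\Pr(Y'\in\mathcal E)\to0$.

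With probability tending to one, we therefore have $\Pr(Y'\in\mathcal E\mid I,V,V')\le w/3$. By (10), we may also assume that sensor $\ell$ has the same output support at $V$ and $V'$. Every $i\in A$ then has the same label at $V'$ as at $V$.

Exchanging $V$ and $V'$ gives the reverse inclusion. Thus $A$ and all its labels are the same at both vectors, with probability tending to one. Also $A\setminus\{I\}\subseteq T$ with probability tending to one, by (11) and $\delta\to0$. On that event, $V'$ and $V$ agree on $A\setminus\{I\}$.

*Step 5: Extracting a matched sensor.* List $A$ as $i_1<\dots<i_j$, and record

$$\mathsf t=(j,\phi_{i_1},\dots,\phi_{i_j}),\qquad\mathsf a=(V_{i_1},\dots,V_{i_j}),\qquad\mathsf x=\Psi_\ell(V).$$

There are finitely many records for each $j$. By (11), their laws converge in total variation along a subsequence.

Given $V$ and $\ell$, the index $I$ is uniform on $A$. The letter $V'_I$ has law $P$ and is independent of $(I,V)$. Finally, $(I,V')$ has the same law as $(I,V)$. Step 4 therefore shows that the limiting law of $(\mathsf t,\mathsf a)$ is invariant under redrawing a uniformly chosen coordinate of $\mathsf a$ from $P$. This Markov chain on $\mathcal V^j$ has the unique stationary law $P^{\otimes j}$. So, in the limit, $\mathsf a$ has law $P^{\otimes j}$ given $\mathsf t$.

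Each $\mathsf t$ of positive limiting probability now defines a network with one randomized sensor and $j$ positions. Its sensor is the conditional law of $\mathsf x$ given $(\mathsf t,\mathsf a)$, and its detector is the list of functions in $\mathsf t$. Let $D_{\mathsf t}$ be its mean distortion and $\xi_{\mathsf t}$ its excess.

By (3) and (10), $\mathrm E\,D_{\mathsf t}\le D$. Before the limit, each sensor contributes at most $1/k$ to $\mathrm E[1/j]$. So in the limit $\mathrm E[1/j]\le R_V(D)/C_W$. Hence

$$\mathrm E\,\xi_{\mathsf t}=C_W\,\mathrm E[1/j]-R_V(D)+\beta(\mathrm E\,D_{\mathsf t}-D)\le0.$$

By Lemma 1, every such $\mathsf t$ has $\xi_{\mathsf t}=0$ and $D_{\mathsf t}=D$, and therefore $jR_V(D)=C_W$. Choosing the best ideal output for each target pattern makes the sensor deterministic without increasing distortion. Thus $D$ is matched. ∎

### E. Consequences for Sensor Classes

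**Corollary 1.** *Suppose that $D$ is not matched. Then $C^*(D)-C_{\mathcal F}(D)$ is at least*

1. *$1/(Kc)$ for the class of all sensors of range $c$;*
2. *$1/(K\sqrt c)$ for monotone sensors of range $c$, with binary targets and ordered $\mathcal X$;*
3. *$1/(Km^2)$ for sensors $\chi\big(\sum_iw_i(v_i)\big)$ of any range, where the $w_i$ are arbitrary real functions and $\chi$ is constant on each of $m+1$ intervals partitioning the line.*

*Proof.* Suppose that every network from $\mathcal F$ has $\mathrm{NS}_\delta<\kappa$. If the error probability vanishes, then eventually $\bar D\le D+\kappa\delta$. Theorem 1 gives

$$C_{\mathcal F}(D)\le\frac{C_W}{R_V(D)+\kappa\delta}\le C^*(D)-\delta/K.$$

It remains to bound the noise sensitivity and choose $\delta$ accordingly.

In case 1, $\mathrm{NS}_\delta\le c\delta$.

In case 2, redrawing coordinates one at a time bounds the noise sensitivity by $\delta$ times the total influence. Each monotone level set has total influence $O(\sqrt c)$ [17]. Hence $\mathrm{NS}_\delta\le K\delta\sqrt c$.

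In case 3, we use Peres's theorem [19]: a weighted threshold of uniform bits changes with probability $O(\sqrt\delta)$ when each bit is flipped with probability $\delta\le1/2$. Draw two independent target vectors, and let a uniform bit select between them at each position. Flipping these bits with probability $\delta$ produces the pair $(V,V^\delta)$. Given the two vectors, the sum is affine in the bits. A union bound over thresholds gives $\mathrm{NS}_\delta\le Km\sqrt\delta$. ∎

A pooled test is case 3 with $m=1$. So, at fixed prevalence and fixed distortion, noiseless non-adaptive group testing needs more tests than the rate-distortion bound by a factor bounded away from one, for every design.

## V. Sensing Capacity of Bounded Range Sensors

We now show that the order $1/c$ is correct up to a logarithm. The construction lies within the arbitrary connections model, so all sensors are identical.

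### A. Block Quantizers

The redundancy in the following lemma is classical [20], [21]. We include a proof of the form we need.

**Lemma 4 (Block quantizer).** *For all large $b$, there is a codebook of $M$ words in $\mathcal V^b$, with $bR_V(D)\le\ln M\le bR_V(D)+K\ln b$, whose expected Hamming distance from a block of $b$ targets is at most $bD-1$.*

*Proof.* Define $t(v)$ by $\sum_i\ln\alpha(v_i)-\beta t(v)=bR_V(D)$. Its mean is $bD$, and $|t(v)|\le Kb$. Except with probability $b^{-2}$, the type of $v$ is within $K\sqrt{(\ln b)/b}$ of $P$. Fix such a $v$.

There is a conditional type, supported on the atoms of $r$ and within $K\sqrt{(\ln b)/b}$ of $\Gamma$, with exactly $\lfloor t(v)\rfloor-2$ mismatches. To find it, first round $\Gamma$. Then take two atoms $u_0,u_1$ of $r$, and move $O(\sqrt{b\ln b})$ positions with $v_i=u_0$ between the reproductions $u_0$ and $u_1$.

This conditional type has divergence $O((\ln b)/b)$ from $\Gamma$. By the method of types, its class has probability at least $b^{-K}$ under $\Gamma^{\otimes b}(\cdot|v)$. Each word $u$ in the class satisfies

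$$r^{\otimes b}(u)\ge e^{-bR_V(D)-3\beta}\,\Gamma^{\otimes b}(u|v).$$

With a larger $K$, a codebook of $\lceil e^{bR_V(D)}b^K\rceil$ independent words from $r^{\otimes b}$ therefore misses the class with probability at most $b^{-2}$. The expected distance is at most $bD-2+K/b$, so some codebook has the required property. ∎

### B. Sensing Capacity Lower Bound

Let $C_\psi(D)$ be the sensing capacity of the arbitrary connections model with sensing function $\psi$.

**Theorem 2 (Sensing Capacity Theorem for Range $c$).** *For every $c\ge2$, there is $\psi:\mathcal V^c\to\mathcal X$ with $C_\psi(D)\ge C^*(D)-K(\ln c)/c$. Consequently, if $D$ is not matched,*

$$\frac1{Kc}\ \le\ C^*(D)-\max_{\psi:\mathcal V^c\to\mathcal X}C_\psi(D)\ \le\ \frac{K\ln c}{c}.$$

Coding disjoint blocks of $c$ targets would not suffice, since such codes can lose order $c^{-1/2}$ [22]. We instead let each sensor observe two blocks, so that the noise is averaged over order $c^2$ sensors. The detector uses the subset threshold test familiar from multiple-access coding.

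*Proof.* The left inequality follows from Corollary 1. For the construction we may assume that $c$ is large. Let $b=\lfloor c/3\rfloor$, take the codebook of Lemma 4, and put

$$N=\big\lceil(\ln M+(3+A_0)\ln b)/C_W\big\rceil=\Theta(b),$$

where the constant $A_0$ is chosen below.

A *module* has $N$ blocks of $b$ targets and $N^2$ sensors. Let $m_s\in[M]$ index the codeword nearest to block $s$. Sensor $(s,t)\in[N]^2$ has ideal output $F_{st}(m_s,m_t)$. All entries of the tables $F_{st}$ are drawn independently from a capacity-achieving input law, whose output law we call $Q^*$.

For $S\subseteq[N]$ and a candidate $m'\in[M]^N$, let

$$\imath_S(m')=\sum_{(s,t):\ s\in S\text{ or }t\in S}\ln\frac{W(Y_{st}|F_{st}(m'_s,m'_t))}{Q^*(Y_{st})}.$$

The detector accepts $m'$ if $\imath_S(m')\ge|S|\ln(Mb^3)$ for every nonempty $S$. If exactly one candidate is accepted, it outputs the corresponding codewords.

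Suppose that $m'$ differs from the true $m$ exactly on $S$. The table entries in $\imath_S(m')$ are then independent of the outputs, so $\mathrm E\,e^{\imath_S(m')}\le1$. By Markov's inequality and a union bound, some false candidate is accepted with probability at most

$$\sum_{S\ne\emptyset}M^{|S|}(Mb^3)^{-|S|}=(1+b^{-3})^N-1=O(b^{-2}).$$

For the true $m$ and $|S|=j$, the sum $\imath_S(m)$ has $jN+j(N-j)\le2jN$ independent bounded terms of mean $C_W$. Its mean exceeds the threshold by at least $j(A_0\ln b+(N-j)C_W)$. By Hoeffding's inequality, this test fails with probability at most

$$\exp\Big(-\frac{j}{K_0N}(A_0\ln b+N-j)^2\Big),$$

where $K_0$ depends only on $W$. Take $A_0=3K_0$.

For $j\le N/2$, the bound is at most $e^{-jN/(4K_0)}$, and there are at most $N^j$ sets. For $j>N/2$, it is at most $e^{-K_0\ln^2b}\,b^{-3(N-j)}$, and there are at most $N^{N-j}$ sets. The total is $O(b^{-2})$. We fix tables for which the module's error probability is $O(b^{-2})$.

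It remains to make the sensors identical, which we do by writing the address $(s,t)$ into the connections. Give each sensor $\lceil2\log_2N\rceil$ extra groups of $p=\lceil K\ln b\rceil$ connections. A group represents 0 by connecting $p$ times to the first position of the module. It represents 1 by connecting to the first $p$ positions.

The function $\psi$ reads a group as 0 if all its values are equal, and as 1 otherwise. It then applies the addressed table. All addresses are read correctly unless the first $p$ targets are equal. This has probability at most $(\max_aP(a))^{p-1}\le b^{-2}$. The number of connections is $2b+O(\ln^2b)\le c$, and any remaining connections are ignored.

The module has mean distortion at most $D-1/b+O(b^{-2})<D$. Using disjoint modules and the law of large numbers, every rate below $b/N$ is achievable. Finally, $b/N\ge C^*(D)-K(\ln c)/c$. ∎

These networks are $O((\ln c)/c)$-optimal and have $\mathrm{NS}_\delta\le c\delta$. The linear dependence on $\delta$ in Theorem 1 is therefore also optimal up to a logarithm.

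## VI. Conclusions and Discussion

Noise-stable sensor networks can approach the Shannon limit only when a single sensor already attains it. In all other cases, greater range does not remove the loss of threshold or weighted-sum sensors. The best sensors of range $c$ lose $c^{-1+o(1)}$.

These results support the warning in [1] against selecting sensors by mutual information. Over a binary symmetric channel, a balanced threshold sensor has the largest mutual information that any sensor can have. Yet at an unmatched distortion and for large $c$, the sensors of Theorem 2 achieve a rate that no network of threshold sensors can achieve. Noise sensitivity separates the two classes. It is necessary for efficiency but not sufficient, as parity sensors show [5].

Several questions remain. We have not determined the exact capacity of a given sensor or closed the logarithmic gap in Theorem 2. The constant $\kappa$ comes from a compactness argument, and we give no numerical value for it. Adaptive sensing, dependent targets and continuous alphabets lie outside our model.
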